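\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sg}{\mathfrak S}
\newcommand{\s}{\sigma}
\newcommand{\rh}{\tilde H}
\newcommand{\hz}{\hat 0}
\newcommand{\ho}{\hat 1}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\DES}{\operatorname{DES}}
\newcommand{\DEX}{\operatorname{DEX}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Rees products and $q$-Eulerian polynomials]
{One recurrence for Rees product homology and $q$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

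\begin{abstract}
Shareshian and Wachs computed the homology of the maximal open principal order ideals in the Rees product of a truncated Boolean algebra with a chain. The dimensions are Eulerian numbers, the $q$-analogs are given by the $(\maj,\exc)$-$q$-Eulerian polynomials, and the symmetric group representations are given by the Eulerian quasisymmetric functions. We give a short proof of all three results by showing that the two sides satisfy the same recurrence. For the posets, the recurrence is a weighted sum of Euler characteristics of cones. For the permutations, it comes from a telescoping product of linear forms. The proof needs neither Rees products with trees nor the generating function for the Eulerian quasisymmetric functions, which is obtained as a by-product. The derangement theorem of Jonsson and its $q$-analog and equivariant version also follow.
\end{abstract}

\maketitle

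\tableofcontents

\section{Introduction and statement of main results}

Bj\"orner and Welker \cite{bw} defined the Rees product of two posets and conjectured that the top Betti number of one such product counts derangements. Jonsson \cite{jo} proved the conjecture. Shareshian and Wachs \cite{sw09} then found a refinement involving Eulerian numbers, together with a $q$-analog and an equivariant version. Here we give a short proof of their theorems.

Let $P$ be a finite ranked poset of length $n\ge1$, with minimum $\hz$, maximum $\ho$ and rank function $r$. Write $P^-:=P\setminus\{\hz\}$, and let $C_n$ be the chain $0<1<\dots<n-1$. The \emph{Rees product} $P^-*C_n$ consists of the pairs $(u,i)$ with $u\in P^-$ and $0\le i\le r(u)-1$, ordered by
\begin{equation}\label{order}
(u,i)\le(v,j)\iff u\le v\ \text{ and }\ 0\le j-i\le r(v)-r(u).
\end{equation}
For $0\le j\le n-1$, let $I_j(P)$ be the subposet of elements strictly below the maximal element $(\ho,j)$. We take $P$ to be the Boolean algebra $B_n$ of subsets of $[n]:=\{1,\dots,n\}$, or the lattice $B_n(q)$ of subspaces of $\mathbb F_q^n$. In both cases the reduced homology of $I_j(P)$ lies in degree $n-2$, by a theorem of Bj\"orner and Welker. This theorem and the remaining terminology are reviewed in Section~\ref{prelimsec}.

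An \emph{excedance} of a permutation $\s\in\sg_n$ is a position $i$ with $\s(i)>i$, and a \emph{descent} is a position $i<n$ with $\s(i)>\s(i+1)$. We write $\exc(\s)$ for the number of excedances and $\maj(\s)$ for the sum of the descents. The \emph{Eulerian number} $a_{n,j}$ counts the $\s\in\sg_n$ with $j$ excedances. By a classical result of MacMahon \cite{mac}, it also counts those with $j$ descents.

\begin{thm}[{\cite[Theorem 1.2]{sw09}}]\label{main1}
For $0\le j\le n-1$,
\[
\dim\rh_{n-2}(I_j(B_n))=a_{n,j}.
\]
\end{thm}

The $q$-analog weights each permutation by its major index.

\begin{thm}[{\cite[Theorem 1.3]{sw09}}]\label{main2}
For $0\le j\le n-1$ and every prime power $q$,
\[
\dim\rh_{n-2}(I_j(B_n(q)))=q^{\binom n2+j}\sum_{\substack{\s\in\sg_n\\ \exc(\s)=j}}q^{-\maj(\s)}.
\]
\end{thm}

The group $\sg_n$ acts on $I_j(B_n)$ through the first coordinate. The resulting representation on homology is described by the Eulerian quasisymmetric function $Q_{n,j}$ of \cite{sw10}. Here $\ch$ is the Frobenius characteristic and $\omega$ is the usual involution on symmetric functions.

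\begin{thm}[{\cite[Theorem 1.5]{sw09}}]\label{main3}
For $0\le j\le n-1$, the function $Q_{n,j}$ is symmetric and
\[
\ch\rh_{n-2}(I_j(B_n))=\omega Q_{n,j}.
\]
\end{thm}

Let $\mathcal D_n$ be the set of derangements in $\sg_n$, and let $Q_{n,j,0}$ be the part of $Q_{n,j}$ that comes from $\mathcal D_n$. We also recover Jonsson's theorem and its two extensions \cite[Corollaries 1.4 and 1.6]{sw09}.

\begin{cor}\label{maincor}
For $n\ge1$,
\begin{align*}
\dim\rh_{n-1}(B_n^-*C_n)&=|\mathcal D_n|,\\
\dim\rh_{n-1}(B_n(q)^-*C_n)&=\sum_{\s\in\mathcal D_n}q^{\binom n2-\maj(\s)+\exc(\s)},\\
\ch\rh_{n-1}(B_n^-*C_n)&=\sum_{j=0}^{n-1}\omega Q_{n,j,0}.
\end{align*}
\end{cor}

The proof in \cite{sw09} has three parts. The first computes the homology of Rees products with trees, using uniform sequences of posets. The second, the Tree Lemma, transfers the result to the posets $I_j(P)$ by a duality argument. The third identifies the answer by quoting the generating function for the $Q_{n,j}$, which is the central theorem of \cite{sw10}. That theorem is proved with three bijections: a bicolored form of the Gessel--Reutenauer necklace bijection \cite{gr}, a bijection based on Lyndon factorization, and an extension of a bijection of Stembridge \cite{stem}.

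Rees products with trees were later treated through lexicographic shellability by Linusson, Shareshian and Wachs \cite{lsw}, and through an equivariant count of chains by Athanasiadis \cite{ath}. Both papers express the homology in terms of rank-selected subposets, and the same expansion appears for the dual Chow polynomials of Caiolo, Ferroni and Hoster \cite{cfh}. To pass from such an expansion to $(\maj,\exc)$ or to $Q_{n,j}$, one still appeals to \cite{sw10}. Liao and Zhu \cite{lz} have recently studied a bicolored extension of $Q_{n,j}$ using segmented permutations and Theta operators.

Our proof uses none of these results. In Section~\ref{reessec} we sum the Euler characteristics of the closed principal ideals with weights $t^j$. This gives a recurrence for the homology of the $I_j(P)$ directly, and replaces the first two parts above. In Section~\ref{telsec} we observe that each coefficient of $\sum_jQ_{n,j}t^j$ is a coefficient in a product of linear forms. The product telescopes and gives the same recurrence, which replaces the third part. Corollary~\ref{maincor} is derived in Section~\ref{corsec}. Beyond textbook facts, the only input is the Bj\"orner--Welker theorem, which the original proof also uses and which says nothing about the size of the top homology.

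Several ingredients have clear antecedents. The weights in our recurrence occur in the M\"obius recursion for trees in \cite[Section 3]{sw09} and in the chain count of \cite{ath}. Counting rearrangements by coefficients of products of linear forms is the method of MacMahon's Master Theorem \cite{mac}. Foata and Han \cite{fh} applied that theorem, together with a transformation on words, to closely related statistics. Turning an identity among the factors into a recurrence for a coefficient is the device in Good's proof of Dyson's conjecture \cite{good}. The steps that we have not found elsewhere are the direct argument for Proposition~\ref{conerec} and the product formula of Lemma~\ref{boxes}.

\section{Preliminaries}\label{prelimsec}

\subsection{Quasisymmetric functions and permutation statistics}

We use the notation $[k]_t:=1+t+\dots+t^{k-1}$, $[n]_q!:=[1]_q\cdots[n]_q$ and $\qbin nm:=[n]_q!/([m]_q!\,[n-m]_q!)$. As usual, $h_n$ and $e_n$ are the complete and elementary symmetric functions in $x_1,x_2,\dots$, and the ring automorphism $\omega$ exchanges them. The linear map $\ch$ takes the trivial character of $\sg_n$ to $h_n$ and takes induction products to products; see \cite[Chapter 7]{ec2}.

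For $S\subseteq[n-1]$, the \emph{fundamental quasisymmetric function} is
\[
F_{S,n}:=\sum_{\substack{i_1\ge\dots\ge i_n\ge1\\ i_k>i_{k+1}\text{ for }k\in S}}x_{i_1}\cdots x_{i_n}.
\]
Given $\s\in\sg_n$, form a word $\bar\s$ from $\s(1)\cdots\s(n)$ by barring the entry at each excedance. Let $\DES(\s)$ be the descent set of $\s$, and let $\DEX(\s)$ be the descent set of $\bar\s$ for the order $\bar1<\dots<\bar n<1<\dots<n$. Following \cite{sw10}, define
\[
Q_{n,j}:=\sum_{\substack{\s\in\sg_n\\ \exc(\s)=j}}F_{\DEX(\s),n},
\qquad
Q_n:=\sum_{j=0}^{n-1}Q_{n,j}t^j,
\qquad Q_0:=1.
\]
Restricting the first sum to derangements defines $Q_{n,j,0}$. We do not assume that any of these functions is symmetric.

The substitution $x_i\mapsto(1-q^{-1})q^{1-i}$ defines a ring homomorphism $\psi$ from power series of bounded degree in the $x_i$ to power series in $q^{-1}$. The next lemma is known \cite[Section 2]{sw10}, and we include its proof.

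\begin{lemma}\label{spec}
For $\s\in\sg_n$,
\[
\psi(e_n)=\frac1{[n]_q!}\qquad\text{and}\qquad
\psi(F_{\DEX(\s),n})=\frac{q^{\binom n2-\maj(\s)+\exc(\s)}}{[n]_q!}.
\]
\end{lemma}

\begin{proof}
Put $i_{n+1}:=1$, so that $\sum_{k=1}^n(i_k-1)=\sum_{k=1}^n k(i_k-i_{k+1})$. Summing over the differences $i_k-i_{k+1}$ gives
\[
\psi(F_{S,n})=q^{-\sum_{k\in S}k}\prod_{k=1}^n\frac{1-q^{-1}}{1-q^{-k}}
=\frac{q^{\binom n2-\sum_{k\in S}k}}{[n]_q!}.
\]
The first formula is the case $S=[n-1]$.

For the second, let $\varepsilon_k=1$ if $k$ is an excedance of $\s$, and $\varepsilon_k=0$ otherwise. If $\varepsilon_k=\varepsilon_{k+1}$, then $k$ lies in both or neither of $\DES(\s)$ and $\DEX(\s)$. If $\varepsilon_k>\varepsilon_{k+1}$, then $\s(k)\ge k+1\ge\s(k+1)$, and $k$ lies only in $\DES(\s)$. If $\varepsilon_k<\varepsilon_{k+1}$, then $\s(k)\le k<\s(k+1)$, and $k$ lies only in $\DEX(\s)$. Since $\varepsilon_n=0$,
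\[
\maj(\s)-\sum_{k\in\DEX(\s)}k=\sum_{k=1}^{n-1}k(\varepsilon_k-\varepsilon_{k+1})=\exc(\s).\qedhere
\]
\end{proof}

\subsection{Homology of posets}

For a finite poset $K$, we write $\rh_k(K)$ for the reduced homology over $\mathbb C$ of its complex of chains. In particular, $\rh_{-1}(\emptyset)=\mathbb C$. A ranked poset is \emph{Cohen--Macaulay} if, after a new minimum and maximum are adjoined, each open interval has reduced homology only in its top dimension. Chains, $B_n$ and $B_n(q)$ have this property \cite{bj}, and it passes from a bounded poset $P$ to $P^-$.

Bj\"orner and Welker \cite[Corollary 2]{bw} proved that the Rees product $K*K'$ of Cohen--Macaulay posets is Cohen--Macaulay whenever $K'$ is acyclic. We need only the following case.

\begin{thm}[Bj\"orner and Welker]\label{bwthm}
Let $P$ be a bounded Cohen--Macaulay poset of length $n\ge1$. Then $P^-*C_n$ is Cohen--Macaulay. In particular, its reduced homology lies in degree $n-1$, and that of the open ideal $I_i([\hz,u])$ below an element $(u,i)$ lies in degree $r(u)-2$.
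\end{thm}

Let $g$ be an automorphism of $K$, let $K^g$ be its set of fixed points, and put $\Lambda_g(K):=\sum_k(-1)^k\tr(g\mid\rh_k(K))$. A chain that is stable under $g$ is fixed pointwise. By the Hopf trace formula, $\Lambda_g(K)$ is therefore the sum of $(-1)^{|c|-1}$ over all chains $c\subseteq K^g$, including the empty chain. Sorting the nonempty chains by their largest element gives
\begin{equation}\label{hopf}
-\Lambda_g(K)=1+\sum_{z\in K^g}\Lambda_g(K_{<z}).
\end{equation}
This is the character form of a formula of Sundaram \cite{sun}. When $g$ is the identity, it is the recursion for the M\"obius function.

\section{A recurrence for the homology}\label{reessec}

Set $B_n(1):=B_n$, and let $q$ be $1$ or a prime power. Define $L_0=b_0=1$ and, for $n\ge1$,
\[
L_n:=\sum_{j=0}^{n-1}t^j\ch\rh_{n-2}(I_j(B_n)),\qquad
b_n:=\sum_{j=0}^{n-1}t^j\dim\rh_{n-2}(I_j(B_n(q))).
\]

\begin{thm}\label{homrec}
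For all $n\ge0$,
\begin{align}
\sum_{m=0}^n(-1)^m[n-m+1]_t\,h_{n-m}L_m&=t^nh_n,\label{recL}\\
\sum_{m=0}^n(-1)^m[n-m+1]_t\qbin nm b_m&=t^n.\label{recb}
\end{align}
\end{thm}

Both equations are instances of one identity. Let $P$ be a bounded Cohen--Macaulay poset of length $n\ge1$. An automorphism $g$ of $P$ acts on $P^-*C_n$ by $(u,i)\mapsto(gu,i)$. Put $\tau_{\hz}(t):=1$, and for every other $u\in P^g$ put
\[
\tau_u(t):=\sum_{i=0}^{r(u)-1}\tau_{u,i}\,t^i,\qquad
\tau_{u,i}:=\tr\bigl(g\mid\rh_{r(u)-2}(I_i([\hz,u]))\bigr).
\]

\begin{prop}\label{conerec}
With this notation,
\[
\sum_{u\in P^g}(-1)^{r(u)}[n-r(u)+1]_t\,\tau_u(t)=t^n.
\]
\end{prop}

\begin{proof}
For $0\le j\le n-1$, the closed ideal generated by $(\ho,j)$ is a cone, so it has no reduced homology. By \eqref{hopf} and Theorem~\ref{bwthm},
\[
0=1+\sum_{\substack{(u,i)\le(\ho,j)\\ gu=u}}(-1)^{r(u)}\tau_{u,i}.
\]
Multiply by $t^j$ and sum over $j$. By \eqref{order}, a given pair $(u,i)$ occurs for $j=i,i+1,\dots,i+n-r(u)$. All of these values are at most $n-1$, since $i\le r(u)-1$. Hence
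\[
0=[n]_t+\sum_{u\in P^g\setminus\{\hz\}}(-1)^{r(u)}[n-r(u)+1]_t\,\tau_u(t).
\]
Now add $t^n$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homrec}]
The case $n=0$ is trivial. For \eqref{recb}, apply Proposition~\ref{conerec} to the identity map of $B_n(q)$. There are $\qbin nm$ elements $u$ of rank $m$, and each has $\tau_u(t)=b_m$.

For \eqref{recL}, take $P=B_n$ and let $g$ range over $\sg_n$. For $0\le i<m\le n$, the $\sg_n$-module
\[
\bigoplus_{|u|=m}\rh_{m-2}(I_i([\emptyset,u]))
\]
is induced from the summand $u=[m]$, on which $\sg_m\times\sg_{n-m}$ acts through its first factor. Only the summands with $gu=u$ contribute to the trace of $g$. Thus the class function
\[
g\mapsto\sum_{|u|=m,\ gu=u}\tau_u(t)
\]
has characteristic $h_{n-m}L_m$, and this is also true for $m=0$. Applying $\ch$ to Proposition~\ref{conerec} gives \eqref{recL}.
\end{proof}

\section{The telescoping lemma}\label{telsec}

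The main theorems will follow by comparing Theorem~\ref{homrec} with the next result.

\begin{thm}\label{qrec}
For all $n\ge0$,
\begin{equation}\label{recQ}
\sum_{m=0}^n(-1)^m[n-m+1]_t\,e_{n-m}Q_m=t^ne_n.
\end{equation}
\end{thm}

We prove this with three lemmas. It suffices to work with the variables $x_1,\dots,x_N$ for an arbitrary $N$, setting the others to zero. Put
\[
E(s):=\prod_{c=1}^N(1+sx_c)=\sum_{k\ge0}e_ks^k.
\]
In new variables $y_1,\dots,y_N$, define the linear forms
\[
\ell_c:=(y_1+\dots+y_c)+t(y_c+\dots+y_N),\qquad 1\le c\le N.
\]
For a vector $\alpha\in\mathbb N^N$ of nonnegative integers, let $[y^\alpha]$ denote the coefficient of $y_1^{\alpha_1}\cdots y_N^{\alpha_N}$. Set
\[
G(s):=\sum_{\alpha\in\mathbb N^N}x^\alpha\,[y^\alpha]\prod_{c:\,\alpha_c>0}(\ell_c-sy_c)\,\ell_c^{\alpha_c-1}.
\]

\begin{lemma}\label{boxes}
We have $\sum_{n\ge0}Q_n=G(t)$.
\end{lemma}

\begin{proof}
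Fix $\alpha$ with sum $n$. Cut $[n]$, from left to right, into intervals $J_N,\dots,J_1$ with $|J_a|=\alpha_a$. The coefficient of $x^\alpha$ in $F_{\DEX(\s),n}$ is $1$ if $\bar\s$ increases on every $J_a$, and is $0$ otherwise. In the first case call $\s$ \emph{admissible}. On $J_a$, an admissible permutation lists its set $U_a$ of barred values in increasing order, and then its set $D_a$ of unbarred values in increasing order.

Conversely, distribute the elements of $[n]$ among $2N$ boxes $U_a,D_a$ so that $|U_a|+|D_a|=\alpha_a$. Let $\s$ be the permutation that lists $U_a$ and then $D_a$, each in increasing order, on $J_a$. Along an increasing run, $\s(i)-i$ weakly increases. So all the entries from $U_a$ are at excedances if and only if the first one is, and all the entries from $D_a$ are at nonexcedances if and only if the last one is. Admissible permutations therefore correspond bijectively to the distributions that satisfy
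\begin{equation}\label{rule}
w>\min J_a\ \text{ for all }w\in U_a,\qquad w\le\max J_a\ \text{ for all }w\in D_a.
\end{equation}
Under this correspondence, $\exc(\s)=\sum_a|U_a|$.

Condition \eqref{rule} restricts each value separately. It allows a value $w\in J_c$ to go into $D_a$ exactly when $a\le c$, and into $U_a$ exactly when $a\ge c$, except that $\min J_c$ may not go into $U_c$. (Boxes with $\alpha_a=0$ are kept empty by the size condition.) Give a value the weight $y_a$ if it goes into $D_a$, and $ty_a$ if it goes into $U_a$. The choices for $\min J_c$ then have total weight $\ell_c-ty_c$, and the choices for any other element of $J_c$ have total weight $\ell_c$. Multiplying these weights and taking $[y^\alpha]$ imposes the size condition, and gives the coefficient of $x^\alpha$ in $G(t)$.
\end{proof}

For example, let $\alpha=(2,1)$. The admissible permutations are $123$, $132$, $213$, $312$ and $231$, and their excedance enumerator is
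\[
1+3t+t^2=[y_1^2y_2]\,(y_1+ty_2)\bigl((1+t)y_1+ty_2\bigr)(y_1+y_2).
\]

\begin{lemma}\label{shift}
For a polynomial $f(z)=\sum_kf_kz^k$, the coefficient of $x^\alpha$ in $G(0)\prod_cf(x_c)$ is
\[
[y^\alpha]\prod_{c=1}^N\ \sum_{k=0}^{\alpha_c}f_k\,y_c^k\,\ell_c^{\alpha_c-k}.
\]
In particular, $G(s)=E(-s)G(0)$.
\end{lemma}

\begin{proof}
Both quantities expand to
\[
\sum_{0\le\kappa\le\alpha}f_{\kappa_1}\cdots f_{\kappa_N}\,[y^{\alpha-\kappa}]\prod_c\ell_c^{\alpha_c-\kappa_c},
\]
where the inequalities are coordinatewise. The last assertion is the case $f(z)=1-sz$.
\end{proof}

\begin{lemma}[Telescoping Lemma]\label{tel}
We have $G(1)-1=t\,(G(t)-1)$.
\end{lemma}

\begin{proof}
Neither side has a constant term, so we compare the coefficients of $x^\alpha$ for $\alpha\ne0$. We may set $y_c=0$ whenever $\alpha_c=0$. The forms $\ell_c$ with $\alpha_c>0$ then become the corresponding forms in the remaining variables, so we may assume that every $\alpha_c$ is positive.

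For $0\le c\le N$, let $p_c:=(y_1+\dots+y_c)+t(y_{c+1}+\dots+y_N)$. Then
\[
\ell_c-y_c=p_{c-1},\qquad \ell_c-ty_c=p_c,\qquad p_0=tp_N.
\]
Consequently,
\[
\prod_{c=1}^N(\ell_c-y_c)=t\prod_{c=1}^N(\ell_c-ty_c).
\]
Multiply by $\prod_c\ell_c^{\alpha_c-1}$ and take $[y^\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qrec}]
By Lemmas~\ref{shift} and~\ref{tel},
\[
E(-1)G(t)=E(-t)G(1)=E(-t)\bigl(1-t+tG(t)\bigr).
\]
By Lemma~\ref{boxes}, this says that
\begin{equation}\label{gf}
\bigl(E(-1)-tE(-t)\bigr)\sum_{m\ge0}Q_m=(1-t)E(-t).
\end{equation}
The part of degree $k$ in the first factor is $(-1)^k(1-t^{k+1})e_k$. Take the part of degree $n$ on both sides and divide by $(-1)^n(1-t)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1}, \ref{main2} and~\ref{main3}]
In each of the recurrences \eqref{recL}, \eqref{recb} and \eqref{recQ}, the term with $m=n$ has coefficient $(-1)^n$. Each recurrence therefore has a unique solution.

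Applying $\omega$ to \eqref{recL} shows that the symmetric functions $\omega L_n$ satisfy \eqref{recQ}. Hence $\omega L_n=Q_n$, which is Theorem~\ref{main3}.

Next apply $\psi$ to \eqref{recQ} and multiply by $[n]_q!$. By Lemma~\ref{spec}, the polynomials
\[
[m]_q!\,\psi(Q_m)=\sum_{\s\in\sg_m}q^{\binom m2-\maj(\s)+\exc(\s)}\,t^{\exc(\s)}
\]
satisfy \eqref{recb} identically in $q$. They are therefore equal to the $b_m$ whenever $q$ is a prime power or $1$. These two cases are Theorems~\ref{main2} and~\ref{main1}.
\end{proof}

\begin{remark}
Let $H(s):=\sum_kh_ks^k=1/E(-s)$. Multiplying \eqref{gf} by $H(1)H(t)$ and marking the degree by $z$ gives
\[
\sum_{n\ge0}Q_nz^n=\frac{(1-t)H(z)}{H(tz)-tH(z)}.
\]
This is the case $r=1$ of \cite[Theorem 1.2]{sw10}, so that formula is a consequence of the present argument. The necklace bijection of \cite{sw10} also records cycle type, which our argument does not.
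\end{remark}

\section{Corollaries}\label{corsec}

It remains to prove Corollary~\ref{maincor}. Put $Q_0^0:=1$ and $Q_n^0:=\sum_{j=0}^{n-1}Q_{n,j,0}t^j$ for $n\ge1$. The following identity, which also follows from \cite[Theorem 1.2]{sw10}, needs only one more restriction on the boxes.

\begin{lemma}\label{der}
For all $n\ge0$,
\begin{equation}\label{dereq}
Q_n^0=\sum_{m=0}^n(-1)^{n-m}e_{n-m}Q_m.
\end{equation}
\end{lemma}

\begin{proof}
Use the notation of the proof of Lemma~\ref{boxes}, with $\s$ admissible and $J_c$ nonempty. A fixed point in $J_c$ lies in the run that lists $D_c$. On this run $\s(i)-i$ is nonpositive and weakly increasing. So $\s$ has a fixed point in $J_c$ if and only if it fixes $\max J_c$. By \eqref{rule}, this happens if and only if $\max J_c\in D_c$.

To count derangements, we therefore also exclude $\max J_c$ from $D_c$. The total weight of the choices for the elements of $J_c$ becomes
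\[
\begin{cases}
\ell_c-(1+t)y_c&\text{if }\alpha_c=1,\\
(\ell_c-ty_c)(\ell_c-y_c)\,\ell_c^{\alpha_c-2}&\text{if }\alpha_c\ge2.
\end{cases}
\]
These are the factors in Lemma~\ref{shift} for $f(z)=(1-z)(1-tz)$. Hence
\[
\sum_{n\ge0}Q_n^0=E(-1)E(-t)G(0)=E(-1)\sum_{m\ge0}Q_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
In the notation of Section~\ref{reessec}, equation \eqref{hopf} for $K=P^-*C_n$ and Theorem~\ref{bwthm} give
\[
\tr\bigl(g\mid\rh_{n-1}(P^-*C_n)\bigr)=\sum_{u\in P^g}(-1)^{n-r(u)}\tau_u(1).
\]
Grouping the terms by rank, as in the proof of Theorem~\ref{homrec}, we obtain
\begin{align*}
\ch\rh_{n-1}(B_n^-*C_n)&=\sum_{m=0}^n(-1)^{n-m}h_{n-m}L_m\Big|_{t=1},\\
\dim\rh_{n-1}(B_n(q)^-*C_n)&=\sum_{m=0}^n(-1)^{n-m}\qbin nm b_m\Big|_{t=1}.
\end{align*}
We have shown that $L_m=\omega Q_m$ and $b_m=[m]_q!\,\psi(Q_m)$. By \eqref{dereq}, the two right sides are thus $\omega Q_n^0$ and $[n]_q!\,\psi(Q_n^0)$, evaluated at $t=1$. The first is the equivariant formula. By Lemma~\ref{spec}, the second is the stated sum over $\mathcal D_n$, and its value at $q=1$ is $|\mathcal D_n|$.
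\end{proof}

\end{document}
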